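\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\Sph}{\mathrm S^{d-1}_1}
\newcommand{\pint}{\pi_{\mathrm{int}}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\SO}{SO}
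\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dens}{dens}

\title[Free path lengths in quasicrystals: a short proof]{A short proof of the limit law for\\ free path lengths in quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marklof and Str\"ombergsson proved that the free path length of the Lorentz gas has a limit distribution in the Boltzmann-Grad limit when the scatterers are centred at the points of a regular cut-and-project set. We give a short proof of this theorem, including its uniformity in the spatial scale of the initial data and the formula for the limit. Like the original, the proof starts from the theorems of Ratner and Shah. The main step after that is an application of Kronecker's theorem, and no Siegel formula is needed. We also prove the limit law for a particle leaving a scatterer. In dimension two this law can depend on the sign of the exit parameter, which corrects a detail in its original statement.
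\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting}

Let $d\geq2$, and place an open ball of radius $\rho$ at each point of a locally finite set $\cP\subset\R^d$. A particle of the Lorentz gas moves at unit speed in the complement $\cK_\rho$ of these balls. If it starts at $q\in\R^d$ in the direction $v\in\Sph$, its \emph{free path length} is
\[
\tau_1(q,v;\rho)=\inf\{t>0: q+tv\notin\cK_\rho\}.
\]
Note that $\tau_1=0$ for $q\notin\cK_\rho$. We are interested in the distribution of $\rho^{d-1}\tau_1$ for random initial data as $\rho\to0$. The limit was first understood for random $\cP$ \cite{BBS,Gallavotti} and for lattices \cite{BZ,MS10}. Wennberg \cite{Wennberg} raised the question for quasicrystals, and Marklof and Str\"ombergsson \cite{MS} answered it. The purpose of this paper is to give a simpler proof of their result.

\subsection{Cut-and-project sets}

Write $\R^n=\R^d\times\R^m$, with projections $\pi$ and $\pint$ onto the two factors, and identify $\R^d$ with $\R^d\times\{0\}$. Fix a lattice $\cL\subset\R^n$ of full rank and put
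\[
\cA=\overline{\pint(\cL)},\qquad \cE=\R^d\times\cA .
\]
These are closed subgroups of $\R^m$ and $\R^n$, and null sets in them refer to their Haar measures. Fix a \emph{window} $\cW\subset\cA$: a bounded set whose interior $\cW^\circ$ in $\cA$ is non-empty and whose boundary $\partial\cW$ in $\cA$ is null. For $Y\subset\cE$ let
\[
\cP(\cW,Y)=\pi\bigl(Y\cap(\R^d\times\cW)\bigr).
\]
Throughout the paper $\cP=\cP(\cW,\cL)$. Such a set is called a \emph{regular cut-and-project set}; the vertex set of a Penrose tiling is an example. We need no injectivity assumption on $\pi$.

\subsection{The limit theorems}

Theorems \ref{thm1}--\ref{thm4} are due to Marklof and Str\"ombergsson and carry the same numbers in \cite{MS}. The first is the main result.

\begin{thm}\label{thm1}
There is a continuous non-increasing function $F_\cP:[0,\infty]\to[0,1]$, with $F_\cP(0)=1$ and $F_\cP(\infty)=0$, which has the following property. Let $\Lambda$ be an absolutely continuous probability measure on $\R^d\times\Sph$, and let $\xi,s_0>0$. Then
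\[
\lim_{\rho\to0}\Lambda\bigl(\{(q,v):\rho^{d-1}\tau_1(sq,v;\rho)\geq\xi\}\bigr)=F_\cP(\xi),
\]
uniformly in $s\geq s_0$.
\end{thm}

The same limit appears for almost every fixed initial position.

\begin{thm}\label{thm2}
There is a null set $\fS\subset\R^d$ such that, for all $q\notin\fS$, all $\xi>0$ and all absolutely continuous probability measures $\lambda$ on $\Sph$,
\[
\lim_{\rho\to0}\lambda\bigl(\{v:\rho^{d-1}\tau_1(q,v;\rho)\geq\xi\}\bigr)=F_\cP(\xi).
\]
\end{thm}

The third theorem concerns a particle that starts on or near a scatterer. Vectors are rows, and $x_\perp=(0,x_2,\ldots,x_d)$ is the projection of $x\in\R^d$ onto $e_1^\perp$. Choose $K:\Sph\to\SO(d)$, smooth away from one point, with $vK(v)=e_1$. Let $\beta:\Sph\to\R^d$ be a continuous map such that no ray $\beta(v)+\R_{>0}v$ meets the open unit ball. We call $b(v)=(\beta(v)K(v))_\perp$ the \emph{exit parameter}.

\begin{thm}\label{thm3}
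For each $q\in\cP$ there is a continuous function $F_{\cP,q}:[0,\infty]\times e_1^\perp\to[0,1]$, non-increasing in its first variable, with $F_{\cP,q}(0,\cdot)=1$ and $F_{\cP,q}(\infty,\cdot)=0$, such that for all $\xi>0$ and all $\lambda$, $\beta$ as above,
\begin{equation}\label{eq:thm3}
\lim_{\rho\to0}\lambda\bigl(\{v:\rho^{d-1}\tau_1(q+\rho\beta(v),v;\rho)\geq\xi\}\bigr)
=\int F_{\cP,q}(\xi,b(v))\,d\lambda(v).
\end{equation}
The convergence is uniform in $q\in\cP$. If $d\geq3$, then $F_{\cP,q}(\xi,b)$ depends only on $\xi$ and $\|b\|$.
\end{thm}

In \cite{MS} the limit is written as a function of $\|b\|$ for $d=2$ as well. The proof there arrives at \eqref{eq:thm3} and then rotates $b$ about the first axis, which is not possible in the plane. The appendix shows that for $d=2$ the sign of $b$ can matter, so it has to be retained.

\subsection{Spaces of quasicrystals}\label{sec:spaces}

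The group $G=\ASL(n,\R)$ acts transitively, from the right, on the affine lattices in $\R^n$ that have the same covolume as $\cL$. This identifies them with the points of $\ASL(n,\Z)\backslash G$. Let $X$ be the closed subset of those which are contained in $\cE$. We regard $\ASL(d,\R)$ as the subgroup of $G$ that acts on the first $d$ coordinates only. Both this group and the translations by $\cE$ preserve $X$.

We use Ratner's theorems \cite{Ratner1}, \cite[Cor.\ A and B]{Ratner2} in the following form. For every $Y\in X$ there is a closed connected subgroup $H_Y$ of $G$, containing $\SL(d,\R)$, such that the closure of $Y\SL(d,\R)$ is the orbit $YH_Y$. This orbit carries a unique $H_Y$-invariant probability measure $\mu_Y$, and $\mu_Y$ is ergodic for $\SL(d,\R)$. In the same way the closure of $Y\ASL(d,\R)$ gives a group $\widetilde H_Y$ and a measure $\widetilde\mu_Y$. Since the stabiliser of $Y$ is discrete, each of these groups is determined by its orbit through $Y$.

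\begin{thm}\label{thm4}
Let $\fZ_\xi=\{x\in\R^d:0<x_1<\xi,\ \|x_\perp\|<1\}$. For every $q\in\R^d$,
\begin{equation}\label{eq:F}
F_\cP(\xi)=\widetilde\mu_{\cL-q}\bigl(\{Y:\cP(\cW,Y)\cap\fZ_\xi=\emptyset\}\bigr).
\end{equation}
For $q\notin\fS$ we have $H_{\cL-q}=\widetilde H_{\cL-q}=\widetilde H_\cL$. For $q\in\cP$,
\begin{equation}\label{eq:Fq}
F_{\cP,q}(\xi,b)=\mu_{\cL-q}\bigl(\{Y:\cP(\cW,Y)\cap(\fZ_\xi+b)=\emptyset\}\bigr).
\end{equation}
\end{thm}

The groups called $H_g$ and $\widetilde H_g$ in \cite{MS} are $H_{\cL-q}$ and $\widetilde H_{\cL-q}$, written in an affine basis of $\cL-q$.

\subsection{Comparison with earlier proofs}

The idea of lifting the problem to $X$, and applying the theorems of Ratner and Shah \cite{Shah} there, is that of \cite{MS}. We keep it, and these are the only deep results we quote. They concern the orbit of one fixed affine lattice. What remains is to handle the random position, uniformly in $s$, and the boundary of the window.

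In \cite{MS}, Theorem \ref{thm2} comes first. A countability theorem of Ratner and a Lie algebra computation identify $H_{\cL-q}$ for almost all $q$ (Thm.\ 3.3 and Prop.\ 4.5 there). Uniformity in $s$ is obtained from a decomposition into cubes and two Arzel\`a--Ascoli arguments (Thm.\ 4.7). The boundary is controlled by a Siegel formula for quasicrystals (Thm.\ 5.1; see also \cite{MScorr}), whose proof needs the density formula for cut-and-project sets and a study of typical lattices in the orbit closure (Sect.\ 3). R\"uhr, Smilansky and Weiss \cite{RSW} have since given another proof of the Siegel formula, along with a classification of the groups $H_Y$. The theory has been extended to the full Lorentz process \cite{MSkin} and to adelic model sets \cite{ElBaz}. We are not aware of an earlier simplification of the proof as a whole.

We prove Theorem \ref{thm1} first, and need none of these steps. By Kronecker's theorem, for almost every direction $v$, any $z\in\cE$ can be written as
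\[
z=\ell+(av+x,w),\qquad \ell\in\cL,\quad a\in\R,\quad x\text{ and }w\text{ small}.
\]
Translate the lattice by $z$. The term $\ell$ does nothing, and $av$ is contracted by the Boltzmann-Grad scaling. The term $w$ is not affected by the scaling and stays small. The term $x$ is absorbed by the random position $sq$, the more easily the larger $s$ is. We may therefore average over all $z\in\cE/\cL$, and then $s$ and $q$ disappear. The limit measure is invariant under translation by $\cE$, so Fubini's theorem disposes of the boundary. Theorem \ref{thm2} follows because the limit does not depend on the density of $q$. For Theorem \ref{thm3}, a union bound takes the place of the Siegel formula.

Combining a contracted direction with ergodicity is the principle behind the Hopf argument, and behind the fact that many limit theorems do not depend on the initial density \cite{Eagleson,Zweimuller}. What is new here is its use on $\cE/\cL$ to obtain the uniformity, the identification of the limit and the boundary estimate together. Other borrowed arguments are credited where they occur.

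\subsection{Plan of the paper}

Section \ref{sec:basic} contains elementary preliminaries. The argument just outlined is carried out in Section \ref{sec:dyn}. Section \ref{sec:null} deals with null sets and large voids, and the four theorems are proved in Section \ref{sec:proofs}. Sections \ref{sec:union} and \ref{sec:proof3} are needed only for particles leaving a scatterer. The appendix gives the two-dimensional example.

\section{Preliminary observations}\label{sec:basic}

For $C\subset\cE$ put
\[
\Omega(C)=\{Y\in X:Y\cap C=\emptyset\}.
\]
If $Y_j\to Y$ in $X$, then $Y_j=Yg_j$ with $g_j\to1$ in $G$. It follows that $\Omega(C)$ is open when $C$ is compact, and closed when $C$ is open in $\cE$.

Define
\[
D_\rho=\diag(\rho^{d-1},\rho^{-1},\ldots,\rho^{-1}),\qquad M_\rho(v)=K(v)D_\rho\in\SL(d,\R).
\]
Let $\cB_\rho$ be the open ball of radius $\rho$ about $0$ in $\R^d$. We have $\rho^{d-1}\tau_1(q,v;\rho)\geq\xi$ exactly when $\cP$ misses $q+[0,\xi\rho^{1-d}]v+\cB_\rho$. Subtracting $q$ and applying $M_\rho(v)$ gives
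\begin{equation}\label{eq:dict}
\rho^{d-1}\tau_1(q,v;\rho)\geq\xi
\iff(\cL-q)M_\rho(v)\in\Omega(\fZ_{\xi,\rho}\times\cW),
\end{equation}
where $\fZ_{\xi,\rho}=[0,\xi]e_1+\cB_\rho D_\rho$. In terms of the closed cylinders $\fZ[a,a']=\{x:a\leq x_1\leq a',\ \|x_\perp\|\leq1\}$,
\begin{equation}\label{eq:sandwich}
\fZ_\xi\subset\fZ_{\xi,\rho}\subset\fZ[-\rho^d,\xi+\rho^d].
\end{equation}

The group $\TT=\cE/\cL$ is a closed subgroup of the torus $\R^n/\cL$. We write $dz$ for its Haar probability measure, and $\sigma$ for the uniform probability measure on $\Sph$.

\begin{lem}[Kronecker]\label{lem:kron}
For almost every $v\in\Sph$, the set $\R v+\cL$ is dense in $\cE$.
\end{lem}

\begin{proof}
By the definition of $\cA$, the image of $\R^d$ is dense in $\TT$. So each of the countably many non-trivial characters of $\TT$ restricts to $x\mapsto e^{2\pi i k\cdot x}$ on $\R^d$, with $k\neq0$. Almost every $v$ is orthogonal to none of these $k$. For such $v$, no non-trivial character is trivial on $\R v$.
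\end{proof}

The next fact is also classical.

\begin{lem}\label{lem:dense}
If $Y\in X$ and $\cP(\cW^\circ,Y)\neq\emptyset$, then $\cP(\cW^\circ,Y)$ meets every ball of sufficiently large radius.
\end{lem}

\begin{proof}
Take $y\in Y$ and $\ve>0$ such that $\cW^\circ$ contains the $\ve$-neighbourhood of $\pint(y)$ in $\cA$. The image of $\R^d$ in the compact torus $\R^n/(Y-y)$ has a finite $\ve$-net, represented by a set $Q\subset\R^d$. Given $x\in\R^d$, there are therefore $x'\in Q$ and $\ell\in Y-y$ with $\|\ell-(x-x',0)\|<\ve$. Then $\pi(y+\ell)$ lies in $\cP(\cW^\circ,Y)$, and its distance from $x$ is bounded independently of $x$.
\end{proof}

We write $\Rightarrow$ for convergence in distribution, and use two standard facts about it \cite[Thms.\ 4.25 and 4.27]{Kallenberg}. Suppose $Z_j\Rightarrow Z$. The \emph{portmanteau theorem} says that $\liminf\PP(Z_j\in O)\geq\PP(Z\in O)$ for open $O$, with the opposite inequality for $\limsup$ and closed sets. The \emph{mapping theorem} says that $\psi_j(Z_j)\Rightarrow\psi(Z)$ for measurable maps $\psi_j,\psi$, provided that for almost every value $z$ of $Z$ we have $\psi_j(z_j)\to\psi(z)$ whenever $z_j\to z$. All measures are completed, so that $\cW$ need not be a Borel set.

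\section{Dynamics on the space of affine lattices}\label{sec:dyn}

\subsection{Fixed initial position}

For $u\in\R^{d-1}$ let $n(u)=\left(\begin{smallmatrix}1&u\\0&1_{d-1}\end{smallmatrix}\right)$. The following is a special case of \cite[Thm.\ 1.4]{Shah}.

\begin{thm}[Shah]\label{thm:shah}
Let $H$ be a connected Lie group containing $\SL(d,\R)$ as a Lie subgroup, and let $\Delta$ be a lattice in $H$ such that $\Delta\SL(d,\R)$ is dense in $H$. Let $u\in\R^{d-1}$ be random with an absolutely continuous law. Then, as $\rho\to0$, the law of $\Delta n(u)D_\rho$ converges weakly to the $H$-invariant probability measure on $\Delta\backslash H$.
\end{thm}

We pass from shears to rotations as in \cite[Sect.\ 5]{MS10} and \cite[Thm.\ 4.1]{MS}, and include the argument.

\begin{prop}\label{prop:sphere}
Let $Y\in X$, and let $v\in\Sph$ have an absolutely continuous law $\lambda$. Then $(v,YM_\rho(v))\Rightarrow\lambda\otimes\mu_Y$ as $\rho\to0$.
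\end{prop}

\begin{proof}
For $v_1\neq0$ put $u=-(v_2,\ldots,v_d)/v_1$, so that $vn(u)=v_1e_1$. Apply Theorem \ref{thm:shah} to $H_Y$ and the stabiliser of $Y$ in it. This gives $Yn(u)D_\rho\Rightarrow\mu_Y$, both under $\lambda$ and under every probability measure with a continuous density with respect to $\lambda$. Hence $(v,Yn(u)D_\rho)\Rightarrow\lambda\otimes\mu_Y$.

The matrix $A(v)=n(u)^{-1}K(v)$ has first row $e_1/v_1$. Passing to $D_\rho^{-1}A(v)D_\rho$ multiplies the lower entries of its first column by $\rho^d$ and changes nothing else. So $D_\rho^{-1}A(v)D_\rho$ tends to some $A_0(v)\in\SL(d,\R)$, locally uniformly on the open set of full measure where $A$ is smooth. Since
\[
YM_\rho(v)=Yn(u)D_\rho\cdot D_\rho^{-1}A(v)D_\rho
\]
and $A_0(v)$ preserves $\mu_Y$, the mapping theorem completes the proof.
\end{proof}

\subsection{Random initial position}

Define an $\SL(d,\R)$-invariant probability measure on $X$ by
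\[
\overline\mu=\int_\TT\mu_{\cL+z}\,dz .
\]
For $f\in\mathrm C_c(X)$ the function $z\mapsto\mu_{\cL+z}(f)$ is measurable, because Proposition \ref{prop:sphere} exhibits it as a pointwise limit of continuous functions. By dominated convergence, for every absolutely continuous $\lambda$,
\begin{equation}\label{eq:avg}
\lim_{\rho\to0}\int_{\Sph}\int_\TT f\bigl((\cL+z)M_\rho(v)\bigr)\,dz\,d\lambda(v)=\overline\mu(f).
\end{equation}
Translating $(\cL+z)M_\rho(v)$ by an element of $\cE$ amounts to a translation of $z$. So \eqref{eq:avg} shows that \emph{$\overline\mu$ is invariant under translation by $\cE$.}

The next theorem is the main step.

\begin{thm}\label{thm:main}
Let $(q,v)\in\R^d\times\Sph$ have an absolutely continuous law. For any sequences $\rho_j\to0$ and $s_j\geq s_0>0$,
\[
(\cL-s_jq)M_{\rho_j}(v)\Rightarrow\overline\mu .
\]
\end{thm}

\begin{proof}
Write the law of $(q,v)$ as $h_v(q)\,dq\,d\sigma(v)$. Fix $f\in\mathrm C_c(X)$, and for $z\in\TT$ put
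\[
I_j(z,v)=\int_{\R^d}f\bigl((\cL+z-s_jq)M_{\rho_j}(v)\bigr)\,h_v(q)\,dq .
\]
We must show that $\int I_j(0,v)\,d\sigma(v)\to\overline\mu(f)$. The shift by $s_jq$ disappears on integration over $z$, so \eqref{eq:avg} gives $\iint I_j(z,v)\,dz\,d\sigma(v)\to\overline\mu(f)$. Also $|I_j(z,v)|\leq\|f\|_\infty\|h_v\|_1$. By dominated convergence it suffices to prove that
\begin{equation}\label{eq:claim}
I_j(z,v)-I_j(0,v)\to0\qquad\text{for almost every $v$ and every $z$.}
\end{equation}

Take $v$ as in Lemma \ref{lem:kron}, with $h_v\in\mathrm L^1(\R^d)$. Given $z\in\cE$ and $\ve>0$, write $z=\ell+(av+x,w)$ with $\ell\in\cL$, $a\in\R$ and $\|x\|,\|w\|<\ve$. Then
\[
(\cL+z-s_jq)M_{\rho_j}(v)
=\bigl(\cL-s_j(q-x/s_j)\bigr)M_{\rho_j}(v)+\bigl(a\rho_j^{d-1}e_1,w\bigr).
\]
The last vector has length less than $2\ve$ for large $j$. Dropping it changes the value of $f$ by at most
\[
\omega(\ve)=\sup\bigl\{|f(Y+y)-f(Y)|:Y\in X,\ y\in\cE,\ \|y\|<2\ve\bigr\}.
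\]
After dropping it, substitute $q+x/s_j$ for $q$. We obtain
\[
\limsup_{j\to\infty}|I_j(z,v)-I_j(0,v)|
\leq\omega(\ve)\|h_v\|_1+\|f\|_\infty\sup_{\|y\|\leq\ve/s_0}\|h_v(\cdot+y)-h_v\|_1 .
\]
Both terms tend to zero with $\ve$: the first because $f\in\mathrm C_c(X)$, the second because translation is continuous in $\mathrm L^1$. This proves \eqref{eq:claim}.
\end{proof}

\begin{cor}\label{cor:ae}
There is a null set $\fS\subset\R^d$ such that $\mu_{\cL-q}=\overline\mu$ and $H_{\cL-q}=\widetilde H_{\cL-q}$ for $q\notin\fS$. Moreover $\widetilde\mu_{\cL-q}=\overline\mu$ and $\widetilde H_{\cL-q}=\widetilde H_\cL$ for all $q\in\R^d$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} with $s_j=1$ to the law $h(q)\,dq\,d\sigma(v)$, where $h$ is any probability density. Computing the same limit by Proposition \ref{prop:sphere} and dominated convergence, we find
\[
\int_{\R^d}\mu_{\cL-q}(f)\,h(q)\,dq=\overline\mu(f).
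\]
Hence $\mu_{\cL-q}(f)=\overline\mu(f)$ for almost all $q$. Letting $f$ run through a countable dense subset of $\mathrm C_c(X)$ gives $\mu_{\cL-q}=\overline\mu$ outside a null set $\fS$.

For $q\notin\fS$, the closure of $(\cL-q)\SL(d,\R)$ is thus the support of $\overline\mu$, which is $\ASL(d,\R)$-invariant. It therefore equals the closure of $(\cL-q)\ASL(d,\R)$, so $H_{\cL-q}=\widetilde H_{\cL-q}$ and $\overline\mu=\widetilde\mu_{\cL-q}$. Finally, all the $\cL-q$ lie on one $\ASL(d,\R)$-orbit, so $\widetilde H_{\cL-q}$ and $\widetilde\mu_{\cL-q}$ do not depend on $q$.
\end{proof}

\section{Null sets and large voids}\label{sec:null}

\subsection{Consequences of invariance}

The first lemma is a standard property of stationary point processes; cf.\ \cite[Sect.\ 2.2]{RSW}. The stretching of the cylinder in the second is taken from \cite[Remark 5.1]{MS}.

\begin{lem}\label{lem:null}
If $\cN\subset\cE$ is null, then $\overline\mu$-almost every $Y$ misses $\cN$.
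\end{lem}

\begin{proof}
We may take $\cN$ to be a Borel set. Each $Y\in X$ is countable, so $Y+z$ misses $\cN$ for almost every $z\in\cE$. Now use Fubini's theorem and the translation invariance of $\overline\mu$.
\end{proof}

\begin{lem}\label{lem:void}
Let $z\in\cE$. Then $\mu_{\cL+z}\bigl(\Omega((\fZ_\xi+b)\times\cW^\circ)\bigr)\to0$ as $\xi\to\infty$, uniformly in $b\in e_1^\perp$.
\end{lem}

\begin{proof}
The set of $Y$ with $\cP(\cW^\circ,Y)\neq\emptyset$ is open and $\SL(d,\R)$-invariant. It contains $\cL+z$, which lies in the support of $\mu_{\cL+z}$. By ergodicity it has full measure. So, by Lemma \ref{lem:dense}, the supremum $r(Y)$ of the radii of the balls missed by $\cP(\cW^\circ,Y)$ is almost surely finite. For $\rho=\xi^{-1/d}$ the set $(\fZ_\xi+b)D_\rho=\xi^{1/d}(\fZ_1+b)$ contains a ball of radius $\frac12\xi^{1/d}$. Since $D_\rho$ preserves $\mu_{\cL+z}$, the measure in question is at most $\mu_{\cL+z}(\{r\geq\frac12\xi^{1/d}\})$, which tends to zero.
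\end{proof}

\subsection{A union bound}\label{sec:union}

The measure $\mu_\cL$ is not translation invariant, and we need a substitute for Lemma \ref{lem:null}. For bounded $U\subset\cA$ let
\[
N_U(T)=\#\{(x,w)\in\cL:0<\|x\|\leq T,\ w\in U\},
\]
and put $\dens(U)=\limsup_{T\to\infty}T^{-d}N_U(T)$. This is finite because $\cL$ is uniformly discrete. For $a,R>0$ let $S_\rho(a,R,U)$ be the set of $v\in\Sph$ for which $\cL M_\rho(v)$ contains a point $(x,w)$ with
\[
x\neq0,\qquad|x_1|\leq a,\qquad\|x_\perp\|\leq R,\qquad w\in U .
\]
The following is a crude version of the spherical average used in \cite{Veech} and \cite[Sect.\ 5]{MS}.

\begin{lem}\label{lem:union}
We have $\limsup_{\rho\to0}\sigma(S_\rho(a,R,U))\ll aR^{d-1}\dens(U)$, with an implied constant depending only on $d$.
\end{lem}

\begin{proof}
A point $(y,w)\in\cL$ can contribute only if $0<\|y\|\leq T:=a\rho^{1-d}+R\rho$ and $y$ is within distance $R\rho$ of the line $\R v$. The second condition holds on a set of $v$ of measure $\ll(R\rho/\|y\|)^{d-1}$. By partial summation, the sum of $\|y\|^{1-d}$ over the points counted by $N_U(T)$ is
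\[
T^{1-d}N_U(T)+(d-1)\int_0^Tt^{-d}N_U(t)\,dt\leq\bigl(d\dens(U)+o(1)\bigr)T ;
\]
note that $N_U$ vanishes near $0$. Since $\rho^{d-1}T\to a$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:null2}
Let $\cN\subset\R^d$ and $\cN'\subset\cA$ be null sets. For $\mu_\cL$-almost every $Y$, all points $(x,w)\in Y$ with $x\neq0$ satisfy $x\notin\cN$ and $w\notin\cN'$.
\end{lem}

\begin{proof}
If $x\neq0$, then $xg\notin\cN$ for Haar-almost every $g\in\SL(d,\R)$. So the claim about $\cN$ follows from Fubini's theorem, as in Lemma \ref{lem:null}.

The identity component $\cA^\circ$ of $\cA$ is a linear space and is open in $\cA$. Let $k$ be its dimension. If $k=0$ then $\cN'$ is empty, so assume $k\geq1$. Let $B_r$ be the open ball of radius $r$ about $0$ in $\cA^\circ$, and let $U=w+B_r$ with $w\in\cA$ and $r\leq1$. As $\pint(\cL)$ is dense in $\cA$, there are $J\gg r^{-k}$ vectors $\ell_i\in\cL$ for which the sets $U+\pint(\ell_i)$ are disjoint and contained in $B_2$. Translating by these vectors gives $JN_U(T)\leq N_{B_2}(T+O(1))+O(1)$ as $T\to\infty$. Hence $\dens(U)\ll r^k$, uniformly in $w$ and $r$.

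The set of $Y$ that contain a point $(x,w')$ with $0<\|x\|<R$ and $w'\in U$ is open. By Proposition \ref{prop:sphere}, the portmanteau theorem and Lemma \ref{lem:union}, its $\mu_\cL$-measure is at most
\[
\liminf_{\rho\to0}\sigma(S_\rho(R,R,U))\ll R^dr^k .
\]
Now cover $\cN'$ by countably many such balls $U$ with $\sum r^k$ arbitrarily small, and then let $R\to\infty$.
\end{proof}

\section{Proof of the limit theorems}\label{sec:proofs}

We define $F_\cP$ and $F_{\cP,q}$ by \eqref{eq:F} and \eqref{eq:Fq} for finite $\xi$, and as zero for $\xi=\infty$. The assertion about the groups in Theorem \ref{thm4} is part of Corollary \ref{cor:ae}. So Theorem \ref{thm4} will follow once the other three theorems are proved for these functions.

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

By Corollary \ref{cor:ae} we have $F_\cP(\xi)=\overline\mu(\Omega(\fZ_\xi\times\cW))$. This function is non-increasing, with $F_\cP(0)=1$. It tends to zero at infinity by Lemma \ref{lem:void}, since $\overline\mu=\mu_{\cL-q}$ for some $q$.

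Fix $\xi\geq0$. The set $(\fZ[0,\xi]\times\overline\cW)\setminus(\fZ_\xi\times\cW^\circ)$ is null in $\cE$. Also, any $Y$ that misses a compact set misses a neighbourhood of it. So Lemma \ref{lem:null} gives
\begin{equation}\label{eq:squeeze}
\overline\mu\bigl(\Omega(\fZ_\xi\times\cW^\circ)\bigr)=F_\cP(\xi)
=\lim_{\ve\to0}\overline\mu\bigl(\Omega(\fZ[-\ve,\xi+\ve]\times\overline\cW)\bigr).
\end{equation}
In particular $F_\cP$ is right continuous. It is left continuous because $\fZ_\xi$ is the union of the $\fZ_{\xi'}$ with $\xi'<\xi$.

Now let $\xi>0$ and $\rho_j\to0$, and let $Y_j$ be either of the following:
\begin{itemize}
\item $(\cL-s_jq)M_{\rho_j}(v)$, where $s_j\geq s_0$ and $(q,v)$ has law $\Lambda$;
\item $(\cL-q)M_{\rho_j}(v)$, where $q\notin\fS$ is fixed and $v$ has law $\lambda$.
\end{itemize}
Then $Y_j\Rightarrow\overline\mu$, by Theorem \ref{thm:main} in the first case, and by Proposition \ref{prop:sphere} and Corollary \ref{cor:ae} in the second. Let $p_j$ be the corresponding probability that $\rho_j^{d-1}\tau_1\geq\xi$. By \eqref{eq:dict} and \eqref{eq:sandwich}, for any $\ve>0$ and all large $j$,
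\[
\PP\bigl(Y_j\in\Omega(\fZ[-\ve,\xi+\ve]\times\overline\cW)\bigr)\leq p_j\leq\PP\bigl(Y_j\in\Omega(\fZ_\xi\times\cW^\circ)\bigr).
\]
The subset of $X$ on the left is open and the one on the right is closed. The portmanteau theorem and \eqref{eq:squeeze} give $p_j\to F_\cP(\xi)$. Since the sequences $\rho_j$ and $s_j$ were arbitrary, both theorems follow, including the uniformity in $s$. \qed

\subsection{Proof of Theorem \ref{thm3}}\label{sec:proof3}

As in \cite[Sect.\ 6.3]{MS}, we exchange the choice of scatterer for a shift of the window. For $0\leq\xi<\infty$, $b\in e_1^\perp$ and $w\in\cA$ put
\[
F(\xi,b,w)=\mu_\cL\bigl(\Omega((\fZ_\xi+b)\times(\cW-w))\bigr).
\]
If $(q,w)\in\cL$, then $\cL-q=\cL+(0,w)$. Translation by $(0,w)$ commutes with $\SL(d,\R)$, so by Proposition \ref{prop:sphere} it carries $\mu_\cL$ to $\mu_{\cL-q}$. Thus $F_{\cP,q}(\xi,b)=F(\xi,b,w)$.

Fix $(\xi,b,w)$ and apply Lemma \ref{lem:null2} with
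\begin{equation}\label{eq:NN}
\cN=(\fZ[0,\xi]\setminus\fZ_\xi)+b,\qquad\cN'=\partial\cW-w .
\end{equation}
Every $Y$ is locally finite, and $x=0$ lies in none of the cylinders $\fZ_{\xi'}+b'$. So for almost every $Y$, a small enough change of $(\xi,b,w)$ does not affect whether $Y$ misses $(\fZ_\xi+b)\times(\cW-w)$. By dominated convergence, $F$ is continuous. Lemma \ref{lem:void} gives the continuity of $F_{\cP,q}$ at $\xi=\infty$. Monotonicity and the value at $\xi=0$ are clear. If $d\geq3$, some rotation fixing $e_1$ takes $b$ to $\|b\|e_d$. It preserves $\fZ_\xi$ and $\mu_\cL$, so $F$ depends on $b$ only through $\|b\|$.

It remains to prove \eqref{eq:thm3} uniformly in $q$. Let $\rho_j\to0$ and $(q_j,w_j)\in\cL$ with $w_j\in\cW$, and let $p_j$ be the probability on the left of \eqref{eq:thm3} for $\rho_j$ and $q_j$. Passing to a subsequence, we may assume $w_j\to w$. Since $F$ is continuous, it suffices to show that
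\[
p_j\to p:=\int F(\xi,b(v),w)\,d\lambda(v).
\]
The affine lattice in \eqref{eq:dict} is now
\begin{align*}
Y_j&=(\cL-q_j-\rho_j\beta(v))M_{\rho_j}(v)\\
&=\cL M_{\rho_j}(v)+\bigl(-b(v)-\rho_j^d(\beta(v)\cdot v)e_1,\;w_j\bigr).
\end{align*}
By Proposition \ref{prop:sphere} and the mapping theorem, $Y_j\Rightarrow Y_\infty:=Y+(-b(v),w)$, where $(v,Y)$ has law $\lambda\otimes\mu_\cL$. The probability that $Y_\infty$ misses $\fZ_\xi\times\cW$ is $p$. Apply Lemma \ref{lem:null2} to \eqref{eq:NN} with $b=b(v)$, for each $v$. It shows that, almost surely, $Y_\infty$ has no point with $x_1>0$ in $(\fZ[0,\xi]\times\overline\cW)\setminus(\fZ_\xi\times\cW^\circ)$. Therefore
\begin{equation}\label{eq:squeeze2}
\PP\bigl(Y_\infty\in\Omega(\fZ_\xi\times\cW^\circ)\bigr)=p
=\lim_{\ve\to0}\PP\bigl(Y_\infty\in\Omega(\fZ[\ve,\xi+\ve]\times\overline\cW)\bigr).
\end{equation}
As before, the first equality gives $\limsup p_j\leq p$.

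For the lower bound, fix $\ve>0$ and let $j$ be large. Suppose that $Y_j$ misses $\fZ[\ve,\xi+\ve]\times\overline\cW$ and yet $\rho_j^{d-1}\tau_1<\xi$. By \eqref{eq:dict} and \eqref{eq:sandwich}, the path meets a scatterer whose centre $y$ satisfies
\[
(y-q_j-\rho_j\beta(v))M_{\rho_j}(v)\in\fZ[-\ve,\ve].
\]
Here $(y,w')\in\cL$ for some $w'\in\cW$, and $y\neq q_j$ by the assumption on $\beta$. The lattice point $(y-q_j,w'-w_j)$ then shows that $v\in S_{\rho_j}(2\ve,R,U)$, where $R=1+\max\|\beta\|$ and $U=\bigcup_i(\cW-w_i)$. By the portmanteau theorem,
\[
\liminf_{j\to\infty}p_j\geq\PP\bigl(Y_\infty\in\Omega(\fZ[\ve,\xi+\ve]\times\overline\cW)\bigr)
-\limsup_{j\to\infty}\lambda\bigl(S_{\rho_j}(2\ve,R,U)\bigr).
\]
As $\ve\to0$, the first term tends to $p$ by \eqref{eq:squeeze2}. The second tends to zero by Lemma \ref{lem:union} and the absolute continuity of $\lambda$. \qed

\begin{remark}
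The extensions mentioned in \cite{MS} follow in the same way. Section \ref{sec:proof3} used only that the $w_j$ are bounded, so \eqref{eq:thm3} holds uniformly on $\pi(\cL\cap\pint^{-1}(B))$ for any bounded $B\subset\cA$. Lemmas \ref{lem:union} and \ref{lem:null2} hold, with the same proofs, for $\cL-q$ in place of $\cL$. Repeating Section \ref{sec:proof3} for $\cL-q$ with $q_j$, $w_j$ and $\beta$ all zero shows that the limit in Theorem \ref{thm2} exists for every $q\notin\cP$, although it may depend on $q$; for $q\in\cP$ it is zero. Finally, \eqref{eq:claim} shows that Theorem \ref{thm:main} holds for any $\cL+z$, $z\in\cE$, in place of $\cL$. So the theorems also apply to translates of $\cP$, that is, to cut-and-project sets defined by affine lattices.
\end{remark}

\appendix
\section*{Appendix: The sign of the exit parameter in the plane}

We construct a periodic set $\cP\subset\R^2$, containing $0$, with
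\[
F_{\cP,0}(\tfrac47,4e_2)\neq F_{\cP,0}(\tfrac47,-4e_2).
\]
The two admissible maps $\beta(v)=\pm4e_2K(v)^{-1}$ then give different limits in \eqref{eq:thm3}, although $\|b(v)\|=4$ for both.

Let $\cL=\{(x,w)\in\Z^2\times\Z^2:x\equiv w\bmod5\}$, so that $\cA=\Z^2$. Put $c_1=(1,0)$, $c_2=(1,1)$ and $c_3=(0,2)$. For $J\subset\{c_1,c_2,c_3\}$, the window $\{0\}\cup J$ gives the regular cut-and-project set $\cP_J=(\{0\}\cup J)+5\Z^2$. Consider the rectangles $R_\pm=\fZ_{4/7}\pm4e_2$, that is,
\[
R_+=(0,\tfrac47)\times(3,5),\qquad R_-=(0,\tfrac47)\times(-5,-3).
\]
Let $E_\pm$ be the set of $Y\in X$ that meet each of the three sets $R_\pm\times\{c_i\}$ and miss $R_\pm\times\{0\}$. By \eqref{eq:Fq} and inclusion-exclusion,
\[
\mu_\cL(E_\pm)=\sum_J(-1)^{\#J}F_{\cP_J,0}(\tfrac47,\pm4e_2).
\]
We show that $\mu_\cL(E_+)>0=\mu_\cL(E_-)$. One of the sets $\cP_J$ then has the required property.

For small $\eta>0$ let $g\in\SL(2,\R)$ have rows $(t,3+\eta)$ and $(\eta,2-2\eta)$. Here $t$ is determined by $\det g=1$, and $t\to\frac12$ as $\eta\to0$. The three points $c_ig$ lie in $R_+$. The lattice $5\Z^2g$ misses $\overline{R_+}$, because it does so for $\eta=0$. Hence $E_+$ contains a neighbourhood of $\cL g$. This point lies in the support of $\mu_\cL$, so $\mu_\cL(E_+)>0$.

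Meeting all three sets $R_-\times\{c_i\}$ is an open condition. To prove $\mu_\cL(E_-)=0$ it is therefore enough to show that no $\cL g$ with $g\in\SL(2,\R)$ satisfies it. Suppose that $y_i=(a_i,-r_i)\in R_-\cap(c_i+5\Z^2)g$ for $i=1,2,3$. Then $\det(y_i,y_j)=a_jr_i-a_ir_j$ is an integer congruent to $\det(c_i,c_j)$ modulo $5$, and its absolute value is less than $\frac{20}7$. This forces
\[
\det(y_1,y_2)=1,\qquad\det(y_1,y_3)=\det(y_2,y_3)=2 .
\]
Hence $y_3=2(y_2-y_1)$, and so $r_1=r_2-\frac12r_3<\frac72$. But then
\[
2=\det(y_1,y_3)<a_3r_1<\tfrac47\cdot\tfrac72=2,
\]
a contradiction.

\end{document}
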